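\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A calibration-free atomtronics transistor for quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a triple well, in which one atomic species controls the motion of another, can perform a CNOT gate to any accuracy without knowledge of the interaction strength. One waveform of duration $O(\ln\frac1\epsilon\,\ln\ln\frac1\epsilon)$ has error at most $\epsilon$ for every contact coupling from an arbitrary positive threshold up to the hard-core limit, and for every number of control atoms. The bound is proved for the continuum Schr\"odinger equation, with no mode truncation or factorization. We also prove that, at bounded atomic density, every protocol with this tolerance takes a time at least of order $\ln\frac1\epsilon$.
\end{abstract}

\maketitle

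Ultracold atoms can carry the current in an atomtronic circuit, and they can also store qubits. Gajdacz, Opatrn\'y and Das \cite{GOD} combined these roles in a triple well, where an atom B in the central well decides whether an atom A crosses between the outer wells. Their simulations give a CNOT fidelity of about $98\%$ once the interspecies coupling $g$ is tuned to the potential, and they suggest optimal control as a way to raise it. In this paper we give a different way to operate the device, with four properties: (a) the error is provably below any prescribed $\epsilon$, (b) the same waveform works for all $g\in[g_0,\infty]$, where $g_0>0$ is arbitrary, (c) the control may be one atom or an ideal condensate of unknown size, and (d) the duration is optimal in $\epsilon$ up to a factor $\ln\ln(1/\epsilon)$.

Collisional gates, whether for spatial qubits \cite{Mompart,GOD} or for spins, usually take their entangling phase from the interaction energy. Experiments have reached $99.75\%$ in this way \cite{Bojovic}. A geometric SWAP has also been demonstrated, but its entangling version again needs a calibrated interaction \cite{Kiefer}. We instead use the blockade idea of Rydberg gates \cite{Jaksch}, together with an echo. Echoes are a known way to remove dynamical phases from adiabatic gates \cite{Jones,Mitra} and to reduce blockade and detuning errors \cite{Shi,Jia}. Those analyses concern few-level models. General constructions of robust gates \cite{Hao} and adiabatic ensemble control \cite{Leghtas,Liang} likewise treat finitely many levels, with small or bounded uncertainty. We know of no earlier gate with an error bound that holds in the continuum, for an unbounded range of couplings, at a nearly optimal rate.

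Atomtronic transistors have similarly been built on interference or on a tuned resonance \cite{Micheli,Stickney,GOD}. Ours has a threshold response: it conducts when the gate well is empty, and it is closed by any number of gate atoms with $g\ge g_0$.

{\bf Quantum Gate Operation:} We keep the encoding of Ref.~\cite{GOD}. Atom A is in the left well, $|0\rangle_A=|L\rangle$, or in the right well, $|1\rangle_A=|R\rangle$. Species B is in $|1\rangle_B$ when it occupies the central well, and in $|0\rangle_B$ when it occupies a neighboring well off the axis, where it cannot meet A. Put $|\pm\rangle=(|L\rangle\pm|R\rangle)/\sqrt2$ and $|\sigma,n\rangle=|\sigma\rangle|n\rangle_B$. In this basis
\begin{equation}
{\rm CNOT}=1-2|-,1\rangle\langle-,1| .\label{cnot}
\end{equation}
We first describe the ideal operation and bound its errors afterwards.

The basic step is a mirror-symmetric cycle $\mathsf K$. At first the barriers are high and the central level lies above the outer levels. We lower the barriers, sweep the central level to just below the outer ones, and raise the barriers again. After a short hold we retrace the path. Only $|+,0\rangle$ follows the level into the central well. The odd states do not couple to it, and when B is present the repulsion keeps it too high. All four states return, so that
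\begin{equation}
\mathsf K|\sigma,n\rangle=e^{i\beta_{\sigma n}}|\sigma,n\rangle .\label{cycle}
\end{equation}
The phases $\beta_{\sigma n}$ contain all dynamical and nonadiabatic shifts, and we never need their values. During the hold the wells are isolated. A potential pulse of area $\pi$ on the central well then reverses the sign of $|+,0\rangle$ and does nothing else. We call the cycle with this pulse the \emph{marked} cycle, $\mathsf K^*$.

Two more pulses are applied between cycles, while A rests in the outer wells. The pulse $\mathsf Z$ gives the right well a phase $\pi$ and so reverses $\sigma$. The pulse $\mathsf X$ tunnels B between its two wells and so reverses $n$. In time order, the gate is
\begin{equation}
\mathsf K,\ \mathsf Z,\ \mathsf K,\ \mathsf X,\ \mathsf K^*,\ \mathsf Z,\ \mathsf K,\ \mathsf X .\label{sequence}
\end{equation}
An input $|\sigma,n\rangle$ enters the four cycles as
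\begin{equation*}
(\sigma,n),\quad(-\sigma,n),\quad(-\sigma,1-n),\quad(\sigma,1-n).
\end{equation*}
Every input therefore collects each of the four phases once, and their sum is a global phase. The only input that enters the marked cycle as $(+,0)$ is $|-,1\rangle$. The result is Eq.~(\ref{cnot}), whatever the value of $g$.

{\bf Transistor Operation:} For switching, B need not move, and the shorter sequence
\begin{equation}
\mathsf K,\ \mathsf Z,\ \mathsf K^*,\ \mathsf Z\label{transistor}
\end{equation}
suffices. Both parities collect the phase $\beta_{+n}+\beta_{-n}$, and $|-,0\rangle$ gets an extra minus sign. With B absent, $|L\rangle$ and $|R\rangle$ are exchanged. With B present, any superposition of them is preserved.

{\bf Implementation with trapped atoms:} We set $\hbar$, the mass of A and the outer trap frequency to one. Atom A moves in the potential
\begin{equation}
V_A=\tfrac12x^2+h(t)\,b(x)+v(t)\,q(x)+f(t)\,z(x).\label{potential}
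\end{equation}
To define the profiles, fix $w>0$ and points with $0<a<x_1-2w$, $x_1<x_2$ and $x_2+2w<a'$. The barrier profile $b$ is smooth and even, positive for $a<|x|<a'$ and zero elsewhere. It satisfies $b\ge1$ for $x_1-2w\le|x|\le x_2+2w$. The offset profile $q$ is smooth and even, with $0\le q\le1$, $q=1$ for $|x|\le x_1$ and $q=0$ for $|x|\ge x_2$. The tilt profile is $z=1-q$ for $x>0$ and $z=0$ otherwise.

There are $N\ge1$ atoms of species B, of any mass. Each is held in $|y_j|<a$ by hard walls and a bounded even potential. Its Hamiltonian $k_B$ has ground state $\chi$, whose energy we set to zero. A label $n_j\in\{0,1\}$ specifies its transverse well, and $X_j$ flips that label. The Hamiltonian is
\begin{multline}
H=-\tfrac12\partial_x^2+V_A(x,t)\\
+\sum_{j=1}^N\Big[k_B(y_j)+g\,n_j\delta(x-y_j)+\tfrac12\Omega(t)X_j\Big].\label{H}
\end{multline}
It is defined by its quadratic form. For $g=\infty$ the wavefunction vanishes at $x=y_j$ whenever $n_j=1$. The time-dependent terms are bounded, so the propagator $\mathcal U$ exists and the domain of $H$ is constant. The state $|n\rangle_B$ has all atoms in $\chi$ with label $n$. For $N=1$ this is the two-particle model of Ref.~\cite{GOD}, with different trap shapes and with the transverse tunneling made explicit.

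Below, $C$, $C_0$ and $C_1$ denote constants that depend only on the trap shapes, the mass of B and $g_0$. The value of $C$ may change from line to line.

\smallskip
\noindent{\bf Theorem 1.} \emph{Fix $g_0>0$. For every $\epsilon\le10^{-2}$ there is a waveform $(h,v,f,\Omega)$ with duration and barrier height}
\begin{equation}
T\le C\ln\tfrac1\epsilon\,\ln\ln\tfrac1\epsilon,\qquad h\le C\ln^2\tfrac1\epsilon ,\label{cost}
\end{equation}
\emph{with the following property. For every $g\in[g_0,\infty]$ and every $N\ge1$ there is a phase $\alpha$ such that}
\begin{equation}
\|\mathcal U\psi-e^{i\alpha}\,{\rm CNOT}\,\psi\|^2\le\epsilon\label{error}
\end{equation}
\emph{for all normalized two-qubit states $\psi$. At the same cost, the sequence (\ref{transistor}) transfers A with probability at least $1-\epsilon$ if B is absent, and at most $\epsilon$ if B is present.}
\smallskip

In particular, the fidelity is at least $1-\epsilon$ for every input, with leakage counted as error. The proof needs localized states, an energy gap that is uniform in $g$ and $N$, and a sufficiently smooth ramp.

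\emph{Energy scale:} Let $k_O(h)$ and $k_C(h)$ be the operator $-\frac12\partial_x^2+\frac12x^2+hb$ on $(x_2,\infty)$ and on $(-x_1,x_1)$, with Neumann conditions at the finite ends. Let $e_O(h)$ and $e_C(h)$ be their lowest eigenvalues. We also use the two-atom operator
\begin{equation*}
k_{AB}(h)=k_C(h)+k_B+g_0\delta(x-y).
\end{equation*}
As $h\to\infty$, the forms of these three operators increase to those with hard walls at $a'$ or $\pm a$. For increasing closed forms the resolvents converge strongly \cite{Simon}. Here they are dominated by a compact resolvent, so they converge in norm, and each eigenvalue increases to its hard-wall value.

Write $\bar e_O$ and $\bar e_C$ for the limits of $e_O$ and $e_C$. The blockade energy
\begin{equation*}
U=\min{\rm spec}\,k_{AB}(\infty)-\bar e_C
\end{equation*}
is positive, because the unique noninteracting ground state does not vanish on $x=y$. Let $D>0$ be the smallest of $U$ and the first gaps of $k_O(\infty)$, $k_C(\infty)$ and $k_B$. We choose the offsets
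\begin{equation}
v_\pm=\bar e_O-\bar e_C\pm D/2 .
\end{equation}
With a constant $h_0$ fixed below and any $h_1>h_0$, the first half of a cycle follows three legs in the $(h,v)$ plane:
\begin{equation}
(h_1,v_+)\to(h_0,v_+)\to(h_0,v_-)\to(h_1,v_-).\label{path}
\end{equation}

\emph{Localized states:} Take $h\ge2\max(\bar e_O,\bar e_C)$ and let $\varphi>0$ be the normalized ground state of $k_O(h)$. On $[x_2,x_2+2w]$ it obeys $\varphi''\ge h\varphi$, with $\varphi'(x_2)=0$. Hence both $\varphi$ and $\varphi/\cosh[\sqrt h(x-x_2)]$ increase there. By normalization, $\varphi^2\le2/w$ at some point of $[x_2+\frac32w,x_2+2w]$. It follows that $\varphi\le Ce^{-w\sqrt h/2}$ on $[x_2,x_2+w]$. Integrating the eigenvalue equation gives $|\varphi'|\le Che^{-w\sqrt h/2}$ on the same interval.

Fix a smooth cutoff $\theta$ that vanishes for $x\le x_2+w/2$ and equals one for $x\ge x_2+w$. Let $|R\rangle$ be $\theta\varphi$, normalized, and let $|L\rangle$ be its mirror image. The qubit uses these states at $h=h_1$. Define an even state $|C\rangle$ in the same way from the ground state of $k_C(h)$, cut off near $\pm x_1$.

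Let $\mathcal S$ be the span of $|L\rangle\chi^{\otimes N}$ and $|R\rangle\chi^{\otimes N}$ with arbitrary labels. These functions vanish near every plane $x=y_j$. They therefore lie in the domain of $H$ and do not feel the interaction, for any $g$ and $N$. For $f=\Omega=0$, applying $H-e_O$ leaves only the cutoff term $-\theta'\varphi'-\frac12\theta''\varphi$ and its mirror image. The same reasoning applies to $|C\rangle$ when B is absent. Thus, for large $h$ and with $\eta(h)=Che^{-w\sqrt h/2}$,
\begin{align}
\|(H-e_O)\Phi\|&\le\eta\|\Phi\|,&&\Phi\in\mathcal S,\nonumber\\
\|(H-e_C-v)\Phi\|&\le\eta,&&\Phi=|C\rangle|0\rangle_B .\label{quasi}
\end{align}

\emph{Energy gap:} During a cycle $f=\Omega=0$, so the labels and the total parity are conserved. Sector $(\sigma,n)$ consists of the states with parity $\sigma$ and all labels equal to $n$. We need not impose exchange symmetry, since the dynamics preserves it.

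\smallskip
\noindent{\bf Lemma 1.} \emph{There are constants $h_0$ and $\Delta>0$, independent of $h_1$, $N$ and $g\ge g_0$, such that along the path (\ref{path}) each sector has a nondegenerate ground state with energy $|E|\le C$ and gap at least $\Delta$. At both ends of the path this state is within $C\eta(h_1)$ of $|\sigma,n\rangle$, up to sign. The one exception is sector $(+,0)$ at $(h_1,v_-)$, where $|C\rangle|0\rangle_B$ replaces $|+,0\rangle$.}

\emph{Proof.} Choose $h_0$ so large that, for $h\ge h_0$, Eq.~(\ref{quasi}) holds with $\eta\le D/16$, and $h+\min(v_-,0)\ge\bar e_O+D$. Require also that the two lowest eigenvalues of $k_O$ and $k_C$, and the lowest eigenvalue of $k_{AB}$, are within $D/16$ of their limits.

Now cut the $x$ axis at $\pm x_1$ and $\pm x_2$ with Neumann conditions, and reduce the interaction to $g_0n\,\delta(x-y_1)$. By the min-max principle, these changes can only lower each eigenvalue in each sector. The cut problem separates into pieces, with the following levels for $v_-\le v\le v_+$.

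(i) The outer pieces give each sector one level $e_O\in[\bar e_O-D/16,\bar e_O]$. Their other levels are at least $\bar e_O+15D/16$.

(ii) The barrier pieces have no level below $\bar e_O+D$.

(iii) The central piece gives sector $(+,0)$ one level $e_C+v$. Its other levels, in every sector, are at least
\begin{equation*}
\bar e_C+v+15D/16\ \ge\ \bar e_O+7D/16 .
\end{equation*}
For $n=1$ this uses $U\ge D$.

Put $e_*=e_O$ in the three sectors other than $(+,0)$, and also in $(+,0)$ when $v=v_+$. Put $e_*=e_C+v_-$ in $(+,0)$ when $v=v_-$. Since $e_C+v_+\ge\bar e_O+7D/16$ and $e_C+v_-\le\bar e_O-D/2$, the list shows that in all these cases the second eigenvalue of $H$ is at least $e_*+7D/16$.

The trial states in Eq.~(\ref{quasi}) show that the first eigenvalue is at most $e_*+D/16$. The gap is thus at least $3D/8$. The same equation bounds the component of the trial state orthogonal to the ground state by $16\eta/(7D)$.

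There remains sector $(+,0)$ on the middle leg, where $h=h_0$. There A and B do not interact. The gap of B is at least $D$. Atom A has a one-dimensional Hamiltonian, whose eigenvalues are simple and continuous in $v$, so its gap has a positive minimum on $[v_-,v_+]$. Finally, $-\max|v_\pm|\le E\le\bar e_O+D/16$ in all cases. $\square$

\smallskip
{\bf Dynamic Gate and Transistor:} We next traverse the path with exponentially small error. The method is the superadiabatic expansion \cite{Nenciu,HJ}, which is known to give stretched-exponential errors for Gevrey switching functions \cite{Elgart,Ge}. We combine it with a classical smoothing by repeated box averages \cite{Hormander}. We give the proof because its constants must be uniform in $g$, $N$ and $h_1$.

\emph{Transport algorithm:} Parametrize the barrier legs by $s=\ln h$ and the middle leg by $s=v$. Let $\Lambda$ be the length of a leg in $s$. Fix an integer $m\ge2$ and use the scaled time $u=t/\tau$. Take a linear ramp of slope $\pm1$ along the leg, constant before and after, and convolve it with normalized box functions of widths $1,\frac12,\dots,\frac1m$. The resulting $s(u)$ is monotone and of class $C^m$. It varies on an interval $[0,\ell]$ with
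\begin{equation*}
\ell\le\Lambda+1+\ln m .
\end{equation*}
Its first $m$ derivatives vanish at both ends. A normalized box of width $1/j$ has total variation $2j$, so
\begin{equation}
|s^{(k)}(u)|\le2^{k-1}(k-1)!,\qquad1\le k\le m.\label{ramp}
\end{equation}

\noindent{\bf Lemma 2.} \emph{There is a constant $C_1$ such that, for $\tau=eC_1m$, each leg in either direction carries the ground state of each sector to the final ground state, up to a phase and a norm error $C\ell e^{\ell-m}$. This holds for all $g\ge g_0$, $N$ and $h_1$.}

\emph{Proof.} Let $\phi(s)$ be the real normalized ground state, $P$ its projector, and $S=(H-E)^{-1}(1-P)$ the reduced resolvent.

We first show that $\phi$ and $S$ are uniformly analytic. A complex shift $s\to s+\zeta$ adds $(e^\zeta-1)Q$ to $H$ on a barrier leg, with $Q=hb$. On the middle leg it adds $\zeta Q$, with $Q=q$. In both cases
\begin{equation*}
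0\le Q\le H+C_0,\qquad C_0=1+\max|v_\pm| .
\end{equation*}
On the circle $|\lambda-E|=\Delta/2$, the resolvent $G=(H-\lambda)^{-1}$ satisfies $\|(H+C_0)G\|\le C$ by Lemma 1. Hence $\|Q^{1/2}G\|$ and $\|Q^{1/2}GQ^{1/2}\|$ are at most $C$, however high the barrier is. The Neumann series for the shifted resolvent therefore converges, with a uniform bound, on a disc $|\zeta|\le r$ of uniform radius.

Contour integrals of this resolvent give $P(s+\zeta)$ and $E(s+\zeta)$. By Schwarz's lemma we may shrink $r$ uniformly, so that $P$ changes by at most $1/2$ and $E$ by at most $\Delta/4$. Then
\begin{align*}
\phi(s+\zeta)&=\frac{P(s+\zeta)\phi(s)}{\langle\phi(s)|P(s+\zeta)|\phi(s)\rangle^{1/2}},\\
S(s+\zeta)&=\frac1{2\pi i}\oint\frac{[H(s+\zeta)-\lambda]^{-1}}{\lambda-E(s+\zeta)}\,d\lambda
\end{align*}
are analytic on the disc and bounded by a uniform constant $M$.

By Eq.~(\ref{ramp}), the degree-$m$ Taylor polynomial of $s(u+\zeta)-s(u)$ has modulus at most $2|\zeta|$ for $|\zeta|\le1/4$. Substituting it into $\phi$ or $S$ reproduces the first $m$ derivatives in $u$. With $\kappa=\frac14\min(r,\frac12)$, Cauchy's estimate gives
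\begin{equation}
\|\partial_u^k\phi\|,\ \|\partial_u^kS\|\le M\,k!\,(2\kappa)^{-k},\qquad k\le m.\label{cauchy}
\end{equation}

After removal of the dynamical phase, the Schr\"odinger equation is $i\psi'=\tau(H-E)\psi$, where a prime now denotes $\partial_u$. Put $\psi_0=\phi$ and
\begin{equation}
\psi_{k+1}=iS\psi_k'+c_{k+1}\phi,\quad c_{k+1}=\int_0^u\!\langle\phi'|iS\psi_k'\rangle\,du .\label{recursion}
\end{equation}
We have $\langle\phi|\phi'\rangle=0$, and the choice of $c_{k+1}$ ensures $\langle\phi|\psi_{k+1}'\rangle=0$. Thus $(H-E)\psi_{k+1}=i\psi_k'$. The sum $\tilde\psi=\sum_{k=0}^{m-1}\tau^{-k}\psi_k$ consequently obeys
\begin{equation}
i\tilde\psi'-\tau(H-E)\tilde\psi=i\tau^{1-m}\psi_{m-1}' .\label{residual}
\end{equation}
By induction, the derivatives of $\psi_k$ of orders $1$ to $m-k$ vanish at both ends of the leg. Hence $\tilde\psi(0)=\phi(0)$, and $\tilde\psi(\ell)$ is a multiple of $\phi(\ell)$.

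To bound the right side of Eq.~(\ref{residual}), use the norms
\begin{equation*}
|\psi|_j=\sup_{0\le u\le\ell}e^{-u}\sum_{i=0}^j\frac{\kappa^i}{i!}\|\partial_u^i\psi(u)\| .
\end{equation*}
By Leibniz's rule and Eq.~(\ref{cauchy}), multiplication by $\phi$ or $S$ increases such a norm by at most a factor $2M$, and multiplication by $\phi'$ by at most $2M/\kappa$. Integration from $0$ costs at most $1+\kappa$, because of the weight $e^{-u}$. Differentiation gives $|\psi'|_{j-1}\le(m/\kappa)|\psi|_j$ for $j\le m$. The recursion (\ref{recursion}) therefore yields
\begin{equation*}
|\psi_{k+1}|_{m-k-1}\le C_1m\,|\psi_k|_{m-k},\qquad|\psi_0|_m\le2M .
\end{equation*}
So $\|\psi_{m-1}'\|\le Ce^\ell(C_1m)^{m-1}$. For $\tau=eC_1m$ the right side of Eq.~(\ref{residual}) is at most $Ce^{\ell-m}$. Duhamel's formula gives $\|\psi(\ell)-\tilde\psi(\ell)\|\le C\ell e^{\ell-m}$. Replacing the multiple of $\phi(\ell)$ by one of unit modulus at most doubles this error. $\square$

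\smallskip
\emph{Pulses:} Each pulse is applied at $h=h_1$ and adds $p(t)Y$ to the static Hamiltonian. Here $p$ is a fixed smooth bump of unit duration and area $\pi$. Suppose that $Y$ preserves a space of states obeying Eq.~(\ref{quasi}) with energy $e_*$. For a normalized $\Phi$ in that space, $\exp[-ie_*t-iY\int_0^tp]\,\Phi$ solves the Schr\"odinger equation up to a residual of norm $\eta(h_1)$. The pulse thus acts as $e^{-ie_*}e^{-i\pi Y}$, with error at most $\eta(h_1)$.

For $\mathsf Z$ we take $Y=z$, which is $0$ on $|L\rangle$ and $1$ on $|R\rangle$. For $\mathsf X$ we take $Y=\frac12\sum_jX_j$, which preserves $\mathcal S$ and gives $e^{-i\pi Y}=(-i)^N\prod_jX_j$. The error does not grow with $N$. For the marked hold we take $Y=q$, which is $1$ on $|C\rangle$ and $0$ on $|L\rangle$ and $|R\rangle$. The unmarked hold has $Y=0$ and the same duration.

\emph{Proof of Theorem 1.} For large $m$, set $h_1=(2m/w)^2$. Then $\eta(h_1)\le Cm^2e^{-m}$, and every leg has $\ell\le3\ln m+C$. Each leg lasts $\tau\ell\le Cm\ln m$ and has error at most $Cm^4e^{-m}$.

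All cycles use identical ramps, so the phases supplied by Lemma 2 are identical in all cycles. Lemmas 1 and 2 and the pulse estimate then give Eq.~(\ref{cycle}), and its marked version, with norm error $Cm^4e^{-m}$. The sequences (\ref{sequence}) and (\ref{transistor}) have a fixed number of steps, and unitary errors add. Passing from the four basis states to an arbitrary input costs at most a factor of two. The total norm error is therefore at most $Cm^4e^{-m}$. It is below $\sqrt\epsilon$ when $m$ exceeds $\ln(1/\epsilon)$ by a suitable constant, which gives Eqs.~(\ref{cost}) and (\ref{error}). $\square$

\smallskip
{\bf Speed Limit:} We now show that no protocol, adiabatic or not, does much better. Consider two atoms with the interaction $gn\,\delta(x-y)$, in any static traps bounded below. Allow any bounded, piecewise continuous one-body controls, and any encoding in which each atom holds one qubit. The controls and the encoding do not depend on $g$.

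Tight confinement strengthens a contact interaction, so a time bound must involve the density. Take the input $|0\rangle_A(|0\rangle_B+|1\rangle_B)/\sqrt2$ and evolve it with $g=0$. Let $\rho$ bound the probability density of B with label $1$, at all positions and times. In our protocol we may take $\rho=\max\chi^2$, independently of $\epsilon$.

\smallskip
\noindent{\bf Theorem 2.} \emph{If a protocol of duration $T$ satisfies Eq.~(\ref{error}) for all $g\ge g_0$, then}
\begin{equation}
T\ge\frac1{4g_0\rho}\left[\frac{\ln(1/\epsilon)}{\pi\ln8}-1\right].\label{limit}
\end{equation}

\emph{Proof.} We use analyticity in $g$, much as the Bode--Fano limit on broadband matching uses analyticity in frequency \cite{Fano}. Let $\Psi_g(t)$ be the evolved input. The ideal output is a Bell state. The state $\Psi_0(T)$ is a product, so its squared overlap with that Bell state is at most $1/2$. Let $\xi$ be the normalized component of $\Psi_0(T)$ orthogonal to the Bell state, and put $F(g)=\langle\xi|\Psi_g(T)\rangle$. Then $F(0)\ge1/\sqrt2$, while $|F(g)|\le\sqrt\epsilon$ for $g\ge g_0$.

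Replace $\delta$ by a normalized box $\delta_\nu$ of width $\nu$, and write $W=n\,\delta_\nu(x-y)$. The corresponding amplitude $F_\nu$ is entire, and $F_\nu(0)=F(0)$. It satisfies $|F_\nu|\le1$ for ${\rm Im}\,g\le0$, where the evolution is a contraction.

For $g=-i\gamma$ with $\gamma>0$, the difference $\Xi=\Psi_{-i\gamma}-\Psi_0$ obeys
\begin{align*}
\frac{d}{dt}\|\Xi\|^2&=-2\gamma\,{\rm Re}\,\langle\Xi|W|\Xi+\Psi_0\rangle\\
&\le\frac\gamma2\langle\Psi_0|W|\Psi_0\rangle\le\frac{\gamma\rho}2 .
\end{align*}
The first inequality follows by completing the square, and the second holds because $\Psi_0$ is a product. Choose $\gamma=1/(4\rho T)$. Then $\|\Xi(T)\|\le1/\sqrt8$, and hence $|F_\nu(-i\gamma)|\ge1/\sqrt8$. The Poisson inequality for a function analytic and bounded by one in a half-plane gives
\begin{equation*}
\ln\frac1{\sqrt8}\le\frac\gamma\pi\int_{g_0}^\infty\frac{\ln\max(|F_\nu(g)|,\sqrt\epsilon)}{g^2+\gamma^2}\,dg .
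\end{equation*}

Now let $\nu\to0$. The forms of $\delta_\nu$ and $\delta$ differ by at most a constant times $\nu^{1/2}\|\psi\|_{H^1}^2$. For each real $g$ the static Hamiltonians therefore converge in the norm-resolvent sense. The Dyson series in the bounded controls then gives $F_\nu(g)\to F(g)$. By dominated convergence, $\ln(1/\epsilon)\le(\ln8)/\mu$, where
\begin{equation*}
\mu=\frac1\pi\arctan\frac\gamma{g_0}\ge\frac1{\pi(1+4g_0\rho T)} .
\end{equation*}
Here we used $\arctan x\ge x/(1+x)$. Rearranging gives Eq.~(\ref{limit}). $\square$

\smallskip
The same proof applies to a finite window $g_0\le g\le g_1$, with any $\gamma\le1/(4\rho T)$ and $\pi\mu=\arctan(g_1/\gamma)-\arctan(g_0/\gamma)$. For large $T$ this $\mu$ is again of order $1/T$. Any fixed uncertainty in the coupling thus rules out an exact gate and costs a time of order at least $\ln(1/\epsilon)$.

{\bf Discussion and Conclusions:} The $98\%$ fidelity at one tuned coupling \cite{GOD} can be replaced by fidelity $1-\epsilon$ at every coupling above a threshold. At fixed density and for small $\epsilon$, the shortest time for this task lies between constant multiples of $\ln\frac1\epsilon$ and $\ln\frac1\epsilon\,\ln\ln\frac1\epsilon$. Whether the double logarithm is necessary remains open.

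The construction also gives a universal set of gates. Each input visits $(+,0)$ in exactly one cycle, so marking all four cycles with chosen pulse areas produces any gate that is diagonal in $|\sigma,n\rangle$. For $N=1$, partial $\mathsf Z$ and $\mathsf X$ pulses supply the remaining single-qubit rotations. The same error bounds apply.

Our assumptions are that the target is one atom, that the control atoms are tightly confined and do not interact with each other, that the cycles are mirror symmetric and reproducible, and that $g$ is constant during the gate. Atom loss and technical noise are not included. The constants in Theorem 1 depend on $g_0$ and have not been optimized, so we make no claim that the scheme is faster than that of Ref.~\cite{GOD} at $98\%$ fidelity. The gain is that accuracy no longer depends on knowing the interaction: only the areas of the three pulses enter the resulting gate.

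\end{document}
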